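\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Stability of Queueing Networks with Strategic Arrivals:\\
Steady States and Self-Fulfilling Congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Users of a queueing network often choose both when to enter and which route to follow. We ask whether such a network is stable when it has enough capacity for its demand. For general topologies, the answer has been known only for a single commodity. We treat an arbitrary fluid network of FIFO servers with any number of populations, each having its own routes, a constant demand rate, and the linear cost of the concert queueing game. Multi-commodity Nash flows over time are a special case. We start by showing that, strictly below capacity, every equilibrium is of one of two kinds. Either its waiting times are bounded and approach the optimal dual set of a minimum-cost multi-commodity flow problem, or they grow linearly. We then prove that an equilibrium of the first kind always exists. If the load is at most $1/m$, where $m$ is the largest number of servers on a route, there are no others. Finally, we show that the second kind does occur. For every $\varepsilon>0$ there is an acyclic network with load at most $\varepsilon$ and an equilibrium, starting from empty queues, that delivers at most a fraction $\varepsilon$ of the demand.
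\end{abstract}

\section{Introduction}

Consider a road network, or a system of data centers, that serves many kinds of users. Trips or jobs come up at a steady rate. Each user can set out at once or hold back, and each has several routes to choose from. She decides by anticipating the queues that she will meet. Suppose that a planner could carry all of this traffic with capacity to spare. Will the users manage to do so on their own? Do their queues stay bounded, and do they settle to a state that can be computed? Stability is the first question one asks of a queueing network with exogenous arrivals, and we ask it here of a network with strategic arrivals.

In this paper, users are non-atomic and servers are FIFO. The topology is arbitrary, and servers may have different rates, opening times and travel times. Each population minimizes its own weighted sum of time in the network and completion time. This is the cost in the concert queueing game of \citet{JJS}. \citet{HJ} solved that game for parallel servers and several populations, and posed the problem of describing the equilibria in a general network. Their game has a finite crowd. Since we are concerned with the long run, we replace the crowd by a steady stream, in which each user may enter at any time after she becomes ready. When users care only about completion time, the model is that of multi-commodity dynamic equilibria, or Nash flows over time, in a network of bottlenecks \citep{Vi,KS,CCL}.

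We make three main contributions. Let $\rho$ be the load of the network, that is, the least possible utilization of the busiest server under a static routing. Our first contribution is a dichotomy (Theorem~\ref{thm:dich}). If $\rho<1$, the queues in any equilibrium are either bounded or grow linearly. When they are bounded, the average flows and the waiting times approach the primal and dual optimal sets of a linear program.

Our second contribution is that \emph{every network with $\rho<1$ has an equilibrium with bounded queues} (Theorem~\ref{thm:exist}). An equilibrium with sublinear queues exists if and only if $\rho\le1$. Thus the best equilibrium attains the planner's entire capacity region, without tolls or control. If $\rho<1$ and no route has more than $1/\rho$ servers, then all equilibria have bounded queues (Theorem~\ref{thm:short}). This covers parallel networks.

Our third contribution is that \emph{no fixed margin of spare capacity makes all equilibria stable} (Theorem~\ref{thm:bad}). We construct acyclic networks with arbitrarily small load in which almost all traffic is held up in equilibrium. Users avoid the high-capacity routes because they correctly foresee queues on them, and those queues are caused by the detours of other users who do the same.

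There is a sizeable literature on strategic arrivals, surveyed by \citet{HR}, and existence of equilibria over a finite horizon is known in great generality \citep{MW,HFY,CCL}. Long-run behavior is less well understood. For one origin and one destination, \citet{CCO} proved that a dynamic equilibrium reaches a steady state whenever $\rho\le1$. They described the multi-commodity model as largely open. \citet{OSV} extended the result to overloaded single-commodity networks and proved uniqueness of travel times. Both papers use the fact that later users never overtake earlier ones. This fails with several commodities, and so does uniqueness \citep{Ir}. The work closest to ours is that of \citet{GRV}, who allow constant tolls, and hence overtaking, for a single origin--destination pair with $\rho<1$. They prove bounded queues and convergence to the dual optimal set by adding a logarithmic term to the potential of \citet{CCO}.

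Our main tool is an identity that adapts the entropy function of \citet{Br}, who proved stability of FIFO fluid networks of Kelly type under fixed routing. We combine it with the dual objective used by \citet{CCO}, and we identify limits by an averaging argument like that of \citet{GRV}. The new difficulty is that the entropy need not be bounded below when several populations choose routes. We get around this by a suitable choice of terminal condition, and Theorem~\ref{thm:bad} shows that some such selection is unavoidable. Related negative results are known for myopic users, who can circulate forever \citep{GHS}, and for FIFO networks with adversarial injections at low rates \citep{BGL}. Both phenomena require cycles. Our example has no cycles, constant demand, and users with perfect foresight.

In Section~\ref{sec:model} we describe the network and derive the entropy identity. Section~\ref{sec:game} defines the game and proves the dichotomy and the two stability theorems. Section~\ref{sec:example} constructs the unstable equilibrium. Section~\ref{sec:concl} concludes, and the Appendix proves three technical lemmas.

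\section{The Queueing Network: Model and Entropy Identity}\label{sec:model}

Consider a finite set of FIFO servers with infinite buffers. Server $e$ opens at time $o_e\ge0$ and works at rate $\mu_e>0$. Service is followed by a travel time $\tau_e\ge0$. A \emph{route} is a nonempty sequence $P=(e_1,\dots,e_{|P|})$ of distinct servers. There are finitely many populations. Population $k$ has a demand rate $r_k>0$ and a finite nonempty set $\cP_k$ of routes. Let $\cP$ be the disjoint union of these sets. For example, the servers may be the arcs of a directed graph, and $\cP_k$ the set of all paths from an origin to a destination.

\begin{definition}
A \emph{flow} is a family of nondecreasing, locally absolutely continuous functions $F_{P,j}$ on $[0,\infty)$, for $P\in\cP$ and $1\le j\le|P|+1$, that vanish at $0$ and satisfy
\begin{equation}\label{eq:fifo}
F_{P,j+1}(T_{e_j}(t))=F_{P,j}(t),\qquad t\ge0,\quad 1\le j\le|P|.
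\end{equation}
Here $T_e(t)=t+w_e(t)+\tau_e$, where
\begin{equation}\label{eq:refl}
w_e(t)=Y_e(t)+\max_{0\le s\le t}(-Y_e(s))_+,\qquad
Y_e(t)=o_e+\frac{F_e(t)}{\mu_e}-t,\qquad
F_e=\sum_{(P,j):\,e_j=e}F_{P,j}.
\end{equation}
\end{definition}

Thus $F_{P,j}(t)$ is the mass on route $P$ that has reached its $j$th server by time $t$, and $F_{P,|P|+1}(t)$ is the mass that has finished. The function $w_e$ is the virtual waiting time, and \eqref{eq:fifo} is the FIFO rule. Write $X_P=F_{P,1}$, $x_P=X_P'$ and $f_e=F_e'$. By the standard properties of the reflection map, $w_e$ is locally absolutely continuous and, almost everywhere,
\begin{equation}\label{eq:deriv}
T_e'=f_e/\mu_e\quad\text{where }w_e>0,\qquad
T_e'=1\ge f_e/\mu_e\quad\text{where }w_e=0.
\end{equation}
So $T_e$ is nondecreasing, and by \eqref{eq:fifo} the function $F_{P,j+1}$ is $\mu_{e_j}$-Lipschitz. When $\tau_e=o_e=0$, the cumulative output of $e$ is $F_e-\mu_ew_e$.

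Let $T_{P,j}=T_{e_j}\circ\dots\circ T_{e_1}$, with $T_{P,0}$ the identity. A user who enters route $P$ at time $t$ finishes at $T_P(t)=T_{P,|P|}(t)$, after a sojourn time $d_P(t)=T_P(t)-t$. We also need the times that would result if the waiting times were \emph{frozen} at a horizon $H\in(0,\infty]$. Put
\[
T_e^H(t)=t+w_e(\min\{t,H\})+\tau_e,
\]
and define $T_P^H$ and $d_P^H$ from these maps in the same way. For $H=\infty$ they are $T_P$ and $d_P$.

Fix the constants $M=1+\max\{\max_k r_k,\mu_{\max}\}$ and $\Lambda=|\cP|M/\mu_{\min}$. Call a flow \emph{regular} if $x_P\le M$ for all $P$. In a regular flow every $F_{P,j}$ is $M$-Lipschitz, and $0\le T_e'\le\Lambda$. We write u.o.c.\ for uniform convergence on compact sets.

\begin{lemma}\label{lem:load}
(i) If all $\tau_e>0$, then any measurable entry rates $0\le x_P\le M$ determine a unique flow.
(ii) A sequence of regular flows, with data $(\tau^n,o^n)\to(\tau,o)$, has a subsequence that converges u.o.c., together with its waiting times, to a regular flow with data $(\tau,o)$.
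\end{lemma}

The proof is in the Appendix. We measure the size of the queues and their accumulated movement by
\[
Z(t)=\sum_e\mu_ew_e(t),\qquad D(t)=\frac1{2\Lambda}\sum_e\mu_e\int_0^tw_e'(s)^2\,ds.
\]
A queue stretches the spacing between consecutive users by the factor $T_e'$. The next result adds up the logarithms of these factors in two ways, server by server and user by user.

\begin{proposition}\label{prop:ent}
(i) In any flow, for any $H\in(0,\infty]$ and $dX_P$-almost every $t<H$, the derivative $(T_P^H)'(t)$ exists and is at least $x_P(t)/\mu_{\max}$.

(ii) In a regular flow, for every finite $H$,
\begin{equation}\label{eq:ent}
\sum_e\mu_e\int_0^HT_e'\log T_e'\,dt=\sum_P\int_0^H\log(T_P^H)'\,dX_P,
\end{equation}
and consequently
\begin{equation}\label{eq:basic}
D(H)+Z(H)-Z(0)\le\sum_P\int_0^H(d_P^H)'\,dX_P.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:fifo}, $F_{P,j}\circ T_{P,j-1}=X_P$. So $T_{P,j-1}$ carries the measure $dX_P$ to $dF_{P,j}$, which is dominated by $f_{e_j}\,dt$. Hence, for $dX_P$-almost every $t<H$, each time $t_j=T_{P,j-1}(t)$ with $j\le|P|$ differs from $H$ and is a point where $T_{e_j}$ has a positive derivative. Let $i\ge1$ be the last such index with $t_i<H$. The frozen maps are translations beyond $H$, so the chain rule gives
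\[
(T_P^H)'(t)=T_{P,i}'(t)=\prod_{j:\,t_j<H}T_{e_j}'(t_j).
\]
Since $X_P=F_{P,i+1}\circ T_{P,i}$ and $F_{P,i+1}$ is $\mu_{\max}$-Lipschitz, (i) follows.

Now take logarithms and change variables. The right side of \eqref{eq:ent} becomes
\[
\sum_P\sum_{j\le|P|}\int_0^H\log T_{e_j}'\,dF_{P,j}=\sum_e\int_0^Hf_e\log T_e'\,dt.
\]
In both cases of \eqref{eq:deriv} we have $f_e\log T_e'=\mu_eT_e'\log T_e'$, with $0\log0=0$. This function is bounded, so all the integrals converge absolutely, and \eqref{eq:ent} holds. To get \eqref{eq:basic}, use $u\log u\ge(u-1)+(u-1)^2/(2\Lambda)$ for $0\le u\le\Lambda$ on the left, and $\log u\le u-1$ on the right.
\end{proof}

We next describe the planner's problem. A \emph{static routing} is a vector $(y_P)\ge0$ with $\sum_{P\in\cP_k}y_P=r_k$ for all $k$. Put $y_e=\sum_{P\ni e}y_P$. The \emph{load} is
\[
\rho=\min_y\max_e\,y_e/\mu_e .
\]
For a vector $w\ge0$ let $\delta_k(w)=\min_{P\in\cP_k}\sum_{e\in P}(\tau_e+w_e)$. Averaging over a routing that attains $\rho$ gives
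\begin{equation}\label{eq:static}
\sum_kr_k\delta_k(w)\le\rho\sum_e\mu_e(\tau_e+w_e).
\end{equation}
For $\rho\le1$, let $Y^*$ and $W^*$ be the optimal sets of the dual pair of linear programs
\[
\min\Big\{\sum_e\tau_ey_e:\ y\text{ a static routing},\ y_e\le\mu_e\ \forall e\Big\}
=\max_{w\ge0}\Big\{\sum_kr_k\delta_k(w)-\sum_e\mu_ew_e\Big\}.
\]
By complementary slackness, a feasible pair $(y,w)$ lies in $Y^*\times W^*$ exactly when $y$ uses only routes that attain $\delta_k(w)$, and $y_e=\mu_e$ whenever $w_e>0$. These pairs are the stationary states studied by \citet{NP}. Finally, put $C_0=\sum_e\mu_e(o_e+\tau_e)$.

\section{The Network Concert Game with Steady Demand}\label{sec:game}

Users of population $k$ become ready at rate $r_k$ from time $0$ on. A user who is ready at time $\theta$ chooses an entry time $t\ge\theta$ and a route $P\in\cP_k$. She pays $\alpha_kd_P(t)+\beta_kT_P(t)$, where $\alpha_k\ge0$ and $\beta_k>0$. Denote $\gamma_k=\alpha_k/(\alpha_k+\beta_k)\in[0,1)$. After division by $\alpha_k+\beta_k$, her cost and its least possible value are
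\[
c_P(t)=T_P(t)-\gamma_kt=(1-\gamma_k)t+d_P(t),\qquad
V_k(\theta)=\min_{t\ge\theta,\ P\in\cP_k}c_P(t).
\]
Define $c_P^H$ and $V_k^H$ in the same way from $T_P^H$. Let $A_k=\sum_{P\in\cP_k}X_P$. The \emph{backlog} $b_k(t)=r_kt-A_k(t)$ is the mass of users who are ready but have not entered. We let each population enter in order of readiness, so a user who enters at $t$ became ready at $A_k(t)/r_k$.

\begin{definition}\label{def:eq}
A flow is an \emph{equilibrium} if, for every $k$, we have $b_k\ge0$, $A_k(t)\to\infty$, and
\begin{equation}\label{eq:eq}
c_P(t)=V_k(A_k(t)/r_k)\qquad\text{for all }P\in\cP_k\text{ and }t\in\supp dX_P.
\end{equation}
It is \emph{stable} if $Z$ is bounded. For finite $H$, a flow is an \emph{$H$-equilibrium} if nobody enters after $H$, $b_k\ge0$, $b_k(H)=0$, and \eqref{eq:eq} holds with $c_P^H$ and $V_k^H$. An $\infty$-equilibrium is an equilibrium.
\end{definition}

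The next Lemma bounds the right side of \eqref{eq:basic}. However the users switch between routes, each population's contribution telescopes.

\begin{lemma}\label{lem:pop}
Every $H$-equilibrium, $H\in(0,\infty]$, is regular, and its users enter only on routes that minimize $d_P^H(t)$ over $\cP_k$. Moreover:
\begin{itemize}
\item[(i)] If $\sigma\le H$ is finite and $b_k(\sigma)=0$, then
$\sum_{P\in\cP_k}\int_0^\sigma(d_P^H)'\,dX_P\le r_k\min_{P\in\cP_k}d_P^H(\sigma)$.
\item[(ii)] If $H=\infty$, then for every $\sigma\ge0$ and $P\in\cP_k$, the backlog $b_k$ has a zero in $[\sigma,\sigma+d_P(\sigma)/(1-\gamma_k)]$.
\end{itemize}
\end{lemma}

\begin{proof}
We drop $k$ and the superscript $H$. The function $V$ is continuous and nondecreasing, and $(1-\gamma)t\le V(t)\le c_P(t)$. If $t\in\supp dX_P$, then $V(A(t)/r)=c_P(t)\ge V(t)$. Since $A(t)/r\le t$, it follows that $c_P(t)=V(t)$ and that $V$ is constant on $[A(t)/r,t]$. In particular, $P$ is a quickest route at time $t$.

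Suppose that $s<H$ and $b(s)>0$. Then $A(s)<rs$, and $A$ later exceeds $rs$. So there is $t\in\supp dA$ with $A(s)<A(t)<rs$, and then $A(t)/r<s<t$. Hence $V$ is locally constant wherever $b>0$.

The function $c_P-V$ is nonnegative and vanishes on $\supp dX_P$. Therefore $c_P'=V'$ holds $dX_P$-almost everywhere. Where $b>0$ this says $T_P'=\gamma$, so $x_P\le\gamma\mu_{\max}$ by Proposition~\ref{prop:ent}(i). Where $b=0$ we have $A'=r$ almost everywhere. This proves regularity. It also shows that $V'A'=rV'$ almost everywhere on $[0,H)$. So, if $b(\sigma)=0$,
\[
\sum_P\int_0^\sigma d_P'\,dX_P=\int_0^\sigma\big(V'-(1-\gamma)\big)\,dA
\le r\big(V(\sigma)-V(0)-(1-\gamma)\sigma\big)\le r\min_Pd_P(\sigma).
\]
For (ii), if $b>0$ on $[\sigma,s)$, then $(1-\gamma)s\le V(s)=V(\sigma)\le(1-\gamma)\sigma+d_P(\sigma)$.
\end{proof}

\noindent\textbf{Remarks.} 1. If $\gamma_k=0$, the proof shows that nobody enters while $b_k>0$, which forces $b_k\equiv0$. Since $T_P$ is nondecreasing, the equilibria with all $\gamma_k=0$ are exactly the dynamic equilibria with constant inflow rates $r_k$.

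\noindent 2. Entry in order of readiness loses no generality. In any order, $V_k$ is constant between an optimizing user's ready time and her entry time. So it is locally constant where $b_k>0$, and \eqref{eq:eq} follows.

\subsection{Two Kinds of Equilibria}

In this subsection, $C,C_1,C_2$ denote positive constants that depend only on the network and the populations. The value of $C$ may change from line to line.

\begin{lemma}\label{lem:lag}
There is a constant $C_1$ with the following property. In any equilibrium, let $\sigma\ge0$, and let $\sigma_k$ be the first zero of $b_k$ in $[\sigma,\infty)$. Then for all $k$, $P\in\cP_k$ and $j$, the quantities
\[
T_P(\sigma_k)-\sigma,\qquad b_k(\sigma),\qquad X_P(\sigma)-F_{P,j}(\sigma)
\]
lie between $0$ and $\ell(\sigma):=C_1(1+Z(\sigma))$.
\end{lemma}

\begin{proof}
For $t\ge\sigma$ we have $T_e(t)-\sigma\le\tau_e+w_e(\sigma)+\Lambda(t-\sigma)$. Iterating along a route gives $T_P(t)-\sigma\le C(1+Z(\sigma)+t-\sigma)$. With $t=\sigma$, Lemma~\ref{lem:pop}(ii) now gives $\sigma_k-\sigma\le C(1+Z(\sigma))$. With $t=\sigma_k$, we get the first bound. The others follow from $b_k(\sigma)\le A_k(\sigma_k)-A_k(\sigma)$ and $X_P(\sigma)=F_{P,j}(T_{P,j-1}(\sigma))$, because the flow is regular.
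\end{proof}

The following estimate says that the present queues, and all past movement, are bounded by the movement in the near future.

\begin{lemma}\label{lem:window}
Suppose $\rho<1$, and let $\kappa_0=(1-\rho)/(2C_1)$. In any equilibrium, for all $\sigma\ge0$,
\begin{equation}\label{eq:window}
D(\sigma)+\kappa_0\ell(\sigma)\le C_0+1+C_2\big(D(\sigma+\ell(\sigma))-D(\sigma)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $H=\sigma+\ell(\sigma)$ and $v=\sum_e\int_\sigma^H|w_e'|\,dt$. We apply \eqref{eq:basic} and split the integrals of population $k$ at $\sigma_k$. On $[0,\sigma_k]$ we have $d_P^H=d_P$, by Lemma~\ref{lem:lag}. By Lemma~\ref{lem:pop}(i) for the infinite horizon, this part contributes at most
\[
r_k\min_{P\in\cP_k}d_P(\sigma_k)\le r_k\big(\delta_k(w(H))+v\big).
\]
On $[\sigma_k,H]$, the function $d_P^H$ is a constant plus a sum of the functions $w_e$, $e\in P$, each composed with a nondecreasing map into $[\sigma,H]$. Its total variation is thus at most $v$, and this part contributes at most $Mv$ per route. Using \eqref{eq:static}, we obtain $D(H)+(1-\rho)Z(H)\le C_0+Cv$. Since $Z(\sigma)\le Z(H)+\mu_{\max}v$,
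\[
D(\sigma)+(1-\rho)(1+Z(\sigma))\le C_0+1+Cv.
\]
The left side is $D(\sigma)+2\kappa_0\ell(\sigma)$. By the Cauchy--Schwarz inequality, $v^2\le C\ell(\sigma)(D(H)-D(\sigma))$. So the last term on the right is at most $\kappa_0\ell(\sigma)+C_2(D(H)-D(\sigma))$ for a suitable $C_2$.
\end{proof}

\begin{theorem}\label{thm:dich}
Suppose $\rho<1$. There is $\kappa>0$ such that every equilibrium satisfies exactly one of the following.
\begin{itemize}
\item[(i)] $D(\infty)<\infty$ and the equilibrium is stable. As $t\to\infty$,
\[
\dist(w(t),W^*)\to0,\qquad \dist(X(t)/t,Y^*)\to0,
\]
and the time between becoming ready and entering tends to $0$.
\item[(ii)] $D(\infty)=\infty$ and $\liminf_{t\to\infty}Z(t)/t\ge\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
First suppose $D(\infty)=\infty$. Choose $s_0$ with $D(s_0)\ge2(C_0+1)$. For $\sigma\ge s_0$, \eqref{eq:window} gives
\begin{equation}\label{eq:grow}
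\tfrac12D(\sigma)+\kappa_0\ell(\sigma)\le C_2\big(D(\sigma+\ell(\sigma))-D(\sigma)\big).
\end{equation}
Let $s_{i+1}=s_i+\ell(s_i)$, so that $s_i\to\infty$. Summing \eqref{eq:grow} yields $D(s_i)\ge(\kappa_0/C_2)(s_i-s_0)$. Since $Z$ is Lipschitz, $s_{i+1}\le C(1+s_i)$. Since $D$ is nondecreasing, it follows that $\liminf D(t)/t\ge1/C$. But $D$ is also Lipschitz, so \eqref{eq:grow} gives $D(\sigma)\le C\ell(\sigma)$. This proves (ii).

Now suppose $D(\infty)<\infty$. By \eqref{eq:window}, $\ell$ is bounded. So $Z$, the sojourn times, and the quantities in Lemma~\ref{lem:lag} are bounded. Also,
\begin{equation}\label{eq:osc}
|w(s)-w(t)|^2\le C(s-t)\big(D(\infty)-D(t)\big),\qquad s\ge t.
\end{equation}
Take any $t_n\to\infty$ and $L_n\to\infty$ with $L_n(D(\infty)-D(t_n))\to0$. Let $y^n=(X(t_n+L_n)-X(t_n))/L_n$. We claim that every limit point $(y,\bar w)$ of $(y^n,w(t_n))$ lies in $Y^*\times W^*$.

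Pass to a convergent subsequence. By \eqref{eq:osc}, $w\to\bar w$ uniformly on $[t_n,t_n+2L_n]$. By Lemma~\ref{lem:lag}, $y$ is a static routing, and the average of $f_e$ over $[t_n,t_n+L_n]$ tends to $y_e$. Averaging \eqref{eq:deriv} gives $y_e\le\mu_e$, with equality if $\bar w_e>0$. On $[t_n,t_n+L_n]$, the sojourn time $d_P$ tends uniformly to $\sum_{e\in P}(\tau_e+\bar w_e)$. Users take quickest routes, so $y$ uses only routes that attain $\delta_k(\bar w)$. The claim follows from complementary slackness.

Every sequence $t_n\to\infty$ admits such $L_n$, so $\dist(w(t),W^*)\to0$. Next, for each $\varepsilon>0$ there is $L$ such that the average of $x$ over $[t,t+L]$ is within $\varepsilon$ of $Y^*$ for all large $t$. Otherwise $L_n=n$ and sufficiently large $t_n$ would contradict the claim. As $Y^*$ is convex, $\dist(X(t)/t,Y^*)\to0$.

Finally, a user who is ready at $\theta$ and enters $P$ at $t$ has $c_P(t)\le c_P(\theta)$. That is, $(1-\gamma_k)(t-\theta)\le d_P(\theta)-d_P(t)$. So $t-\theta$ is bounded, and then the right side tends to $0$ by \eqref{eq:osc}.
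\end{proof}

\noindent\textbf{Remarks.} 3. If the dual optimum is unique, all stable equilibria have the same limiting waiting times, whatever the cost weights. If there are no travel times, then $W^*=\{0\}$ by \eqref{eq:static}, and the queues of a stable equilibrium vanish in the limit. In every case, no equilibrium below capacity has waiting times that are eventually periodic and nonconstant.

\subsection{Existence of a Stable Equilibrium}

The last term of \eqref{eq:window} is present because users respond to future changes in the queues. Freezing the queues at a horizon removes this term. We therefore construct an equilibrium as a limit of $H$-equilibria. The next two Lemmas are proved in the Appendix.

\begin{lemma}\label{lem:fixed}
If all $\tau_e>0$, then an $H$-equilibrium exists for every finite $H$.
\end{lemma}

\begin{lemma}\label{lem:closed}
Let $H_n\in(0,\infty]$ tend to $\infty$, and let $(\tau^n,o^n)\to(\tau,o)$. Any sequence of $H_n$-equilibria with data $(\tau^n,o^n)$ has a subsequence that converges u.o.c., together with its waiting times, to an equilibrium with data $(\tau,o)$.
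\end{lemma}

\begin{theorem}\label{thm:exist}
Consider any network, with any populations and cost weights.
\begin{itemize}
\item[(i)] If $\rho<1$, a stable equilibrium exists. It has all the properties in Theorem~\ref{thm:dich}(i).
\item[(ii)] If $\rho\le1$, there is an equilibrium with $D(\infty)\le C_0$ and $Z(t)=o(\sqrt t)$.
\item[(iii)] If $\rho>1$, every equilibrium has $\liminf_{t\to\infty}Z(t)/t>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\rho\le1$, and consider an $H$-equilibrium with $H$ finite. We have $b_k(H)=0$. Because the queues are frozen, $\min_{P\in\cP_k}d_P^H(H)=\delta_k(w(H))$. So \eqref{eq:basic}, Lemma~\ref{lem:pop}(i) and \eqref{eq:static} give
\[
D(H)+Z(H)-Z(0)\le\sum_kr_k\delta_k(w(H))\le\sum_e\mu_e\tau_e+Z(H).
\]
Hence $D(H)\le C_0$, however large $H$ is.

By Lemma~\ref{lem:fixed}, there is an $n$-equilibrium with travel times $\tau_e+1/n$. Its function $D^n$ satisfies $D^n(n)\le C_0+\sum_e\mu_e/n$. By Lemma~\ref{lem:closed}, a subsequence converges to an equilibrium of the given network. The derivatives of the waiting times are uniformly bounded, so they converge weakly in $L^2[0,t]$ for each $t$. By lower semicontinuity of the norm, the limit has $D(t)\le C_0$ for all $t$. The inequality \eqref{eq:osc} uses only Cauchy--Schwarz. It gives $\limsup_{s\to\infty}|w(s)|^2/s\le C(D(\infty)-D(t))$ for every $t$. This proves (ii), and (i) follows from Theorem~\ref{thm:dich}.

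For (iii), suppose $Z(t_n)/t_n\to0$ for some $t_n\to\infty$. By Lemma~\ref{lem:lag}, along a subsequence $X(t_n)/t_n$ tends to a static routing $y$, and $F_e(t_n)/t_n\to y_e$. Since $F_e(t)\le\mu_e(t+w_e(t))$, we get $y_e\le\mu_e$ for all $e$. So $\rho\le1$.
\end{proof}

\subsection{Networks with Short Routes}

We now give a condition that excludes the second kind of equilibrium. The proof rescales a divergent equilibrium, as in the fluid limit method \citep{Dai}. The threshold resembles the one found by \citet{LPR} for adversarial queues.

\begin{theorem}\label{thm:short}
Let $m=\max_P|P|$. If $\rho<1$ and $m\rho\le1$, then every equilibrium is stable. In particular, every equilibrium of a parallel network with $\rho<1$ is stable.
\end{theorem}

\begin{proof}
Suppose that an equilibrium satisfies Theorem~\ref{thm:dich}(ii). The functions $F_{P,j}(nt)/n$ form an equilibrium with data $(\tau/n,o/n)$. By Lemma~\ref{lem:closed}, there is an equilibrium with $\tau=o=0$ and $Z(t)\ge\kappa t$ for all $t$. In this equilibrium, define
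\[
U_k=m\,b_k+\sum_{P\in\cP_k}\sum_{j=1}^{|P|}(X_P-F_{P,j+1}),\qquad U=\sum_kU_k.
\]
Every term is nonnegative and Lipschitz, $U(0)=0$, and $U\ge Z$. We obtain a contradiction by showing that $U'\le0$ at every $t>0$ where all $F_{P,j}$ are differentiable.

Let $S$ be the set of servers with $w_e(t)>0$, and let $\mu(S)$ be their total rate. Call population $k$ \emph{blocked} if each of its routes meets $S$. A static routing that attains $\rho$ shows that the blocked populations have total demand at most $\rho\mu(S)$.

Suppose $k$ is not blocked. Then $d_P(t)=0$ for one of its routes, so $b_k(t)=0$ by Lemma~\ref{lem:pop}(ii), and $V_k(t)=(1-\gamma_k)t$. A user of $k$ who entered a route $Q$ at time $s\le t$ finishes at
\[
T_Q(s)=\gamma_ks+V_k(s)\le\gamma_kt+V_k(t)=t.
\]
So every term of $U_k$ vanishes at $t$, and hence has derivative zero there. It follows that $F_{Q,j+1}'(t)=x_Q(t)$ for all $Q\in\cP_k$ and all $j$. This rate is zero if $Q$ meets $S$, since $Q$ is then not a quickest route.

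Thus the whole output $\mu(S)$ of the servers in $S$ belongs to blocked populations. For a blocked population, $U_k'$ is at most $mr_k$ minus the total rate at which its users are served. Therefore $U'(t)\le(m\rho-1)\mu(S)\le0$.
\end{proof}

\section{Self-Fulfilling Congestion: An Example with Arbitrarily Low Load}\label{sec:example}

It remains to ask whether the second kind of equilibrium ever occurs. We build a network with $n$ parallel \emph{highways} that could easily carry all of the demand. In equilibrium, nobody travels a highway from end to end. The routes that are used cross the highways and create short queues on them. These queues are timed so that a user who tried a highway would run into one after another.

Until the last step, all opening times and travel times are zero. We use the following consequence of \eqref{eq:refl}: if $F_e(t)\ge\mu_et$ for all $t$, then $T_e=F_e/\mu_e$ and $e$ discharges at the constant rate $\mu_e$. Let $n\ge2$ be a power of $2$, and set
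\[
\nu=4n,\quad N=16n,\quad K=64n,\quad \lambda=2^{1/N},\quad J=6K^4,\quad R=2nJ,\quad L=8\log_2(32K^2).
\]
Note that $1/(2N)\le\lambda-1\le1/N$ and $\lambda^2-1\le2/N=1/(2\nu)$, and that $K^2$ is a power of $4$.

Let $G$ be the increasing bijection of $[0,\infty)$ with $G(1)=1$, $G(\lambda)=2$ and $G(4t)=4G(t)$ that is affine on $[1,\lambda]$ and on $[\lambda,4]$. Its two slopes are $g_+=1/(\lambda-1)\in[N,2N]$ and $g_-=2/(4-\lambda)\in[2/3,1]$, and $t\le G(t)\le2t$. It describes a thin stream with one short burst each time $t$ quadruples. Its shift to \emph{phase} $i$ is $G_i(t)=\lambda^iG(\lambda^{-i}t)$, which depends only on $i$ modulo $2N$.

\subsection{Bursts from Constant Demand}

\begin{lemma}\label{lem:gen}
There is a network, the \emph{generator}, with total demand at most $J$ and a flow without backlog that has the following properties.
\begin{itemize}
\item[(i)] All routes of a population have the same function $T_P$. It satisfies $K^2t\le T_P(t)\le4K^2t$ and $T_P'\ge1$.
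\item[(ii)] For each phase $i$ there is a population, the \emph{probe}, with a single route, demand $4K^2$ and cumulative output $G_i$.
\item[(iii)] The servers can be ordered so that every route is increasing.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi_i=4G_i^{-1}$. Then $2t\le\Phi_i(t)\le4t$ and $\Phi_i(4t)=4\Phi_i(t)$. Its slopes are $\varphi_-=4/g_+\ge2/N$ and $\varphi_+=4/g_-\le6$. So $r_0:=K\varphi_--\varphi_+\ge2$. Both $G_0'$ and $\Phi_0'$ are constant on each interval $(\lambda^j,\lambda^{j+1})$ and are invariant under $t\mapsto\lambda^{2N}t$. Hence the sums $\sum_iG_i'$ and $\sum_i\Phi_i'$ over the $2N$ phases are constant.

There are two shared servers $\mathsf p$ and $\mathsf q$. For each phase there is a server $\mathsf a_i$ of rate $1-1/K$, a server $\mathsf b_i$ of rate $(K-1)/K^2$, and three populations:
\[
\begin{array}{llll}
\text{population}&\text{demand}&\text{route}&\text{entry rate}\\ \hline
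\text{first}&K(\varphi_+-\varphi_-)&(\mathsf p,\mathsf a_i)&K(\varphi_+-\Phi_i'(t))\\
&&(\mathsf b_i)&K(\Phi_i'(t)-\varphi_-)\\
\text{second}&\varphi_+(1-1/K)&(\mathsf a_i,\mathsf q)&\Phi_i'(t)-\varphi_+/K\\
&&(\mathsf b_i)&\varphi_+-\Phi_i'(t)\\
\text{probe}&r_0&(\mathsf b_i)&r_0
\end{array}
\]
The entry rates are nonnegative and add up to the demands, and (iii) is clear.

The total inflow to $\mathsf p$ is a positive constant. Let $\mu_{\mathsf p}$ be this constant divided by $K^2$, so that $T_{\mathsf p}(t)=K^2t$. Since $\Phi_i'(t/K^2)=\Phi_i'(t)$, the inflow to $\mathsf a_i$ is
\[
(\varphi_+-\Phi_i')/K+\Phi_i'-\varphi_+/K=(1-1/K)\Phi_i'.
\]
So $T_{\mathsf a_i}=\Phi_i$. The cumulative flow from $\mathsf a_i$ to $\mathsf q$ is then $t-(\varphi_+/K)\Phi_i^{-1}(t)=t-\varphi_+G_i(t)/(4K)$. Its sum over $i$ is linear with a positive slope, so we may choose $\mu_{\mathsf q}$ with $T_{\mathsf q}(t)=K^2t$. The inflow to $\mathsf b_i$ is
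\[
K(\Phi_i'-\varphi_-)+\varphi_+-\Phi_i'+r_0=(K-1)\Phi_i',
\]
so $T_{\mathsf b_i}=K^2\Phi_i$. As $\Phi_i(K^2t)=K^2\Phi_i(t)$, every route of phase $i$ has $T_P=K^2\Phi_i$. This gives (i).

The probe's cumulative output is $r_0G_i/(4K^2)$. Multiply all demands, flows and service rates by $4K^2/r_0\le2K^2$. This changes no waiting time and gives (ii). Before scaling, each phase has demand $\varphi_+(K-1/K)\le6K$. So the total demand after scaling is at most $2N\cdot6K\cdot2K^2=J$.
\end{proof}

\subsection{Blocking the Highways}

A burst is far too small to congest a highway by itself. We therefore nearly fill the highway servers with a large steady stream, the \emph{carrier}. The same carrier can be used for all $n$ highways, because they are congested at different times.

A \emph{round of level $R'\ge2$} consists of $n$ \emph{lane servers} of rate $R'+\nu$, numbered $h=0,\dots,n-1$, and a \emph{smoothing server} of rate $R'-1$. The carrier visits all of them in this order. Lane server $h$ is also visited by a probe of phase $32h+s$, where $s$ is a given integer. The \emph{windows} of lane $h$ are the intervals
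\[
[t_0,(1+1/n)t_0],\qquad t_0\in\{\lambda^{32h+s}4^j:\ j\in\mathbb Z\}.
\]
Since $\lambda^{32}=4^{1/n}>1+1/n$, all windows of all lanes are disjoint. Say that the probe of lane $h$ has \emph{width} $u\in(0,1/\nu)$ if its rate $g$ satisfies the following, for each such $t_0$:
\begin{itemize}
\item $g=1/u$ on $[t_0,(1+u)t_0]$, and $g_-\le g\le\nu$ on the rest of the window;
\item $g=g_-$ outside the windows of lane $h$, and $\int_{t_0}^{4t_0}g\,dt=3t_0$.
\end{itemize}
A probe leaves the generator with width $\lambda-1$.

\begin{lemma}\label{lem:round}
Suppose that the carrier enters a round of level $R'$ at the constant rate $R'$, and that the probes enter with width $u$. Then the carrier leaves at the constant rate $R'-1$, and the probes leave with width
\[
u'=\frac{R'u+1}{R'+\nu}.
\]
For each lane server $e$, the map $T_e$ sends $(1+u)t_0$ to $(1+u')t_0$. It sends each window of its lane into itself, and is the identity outside these windows.
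\end{lemma}

\begin{proof}
We show by induction on $h$ that the carrier reaches lane server $h$ at a rate that never exceeds $R'+\nu-g_-$, and that equals $R'$ outside the windows of lanes $0,\dots,h-1$. This holds for $h=0$.

Outside the windows of lane $h$, the total inflow to its server is then at most the service rate. Inside a window, the inflow minus the service rate is $g-\nu$. This is positive on $[t_0,(1+u)t_0]$ and nonpositive afterwards. So a queue forms at $t_0$, grows to the mass $(1-\nu u)t_0$, and then drains. While it lasts, its mass at time $t$ is at most $3t_0-\nu(t-t_0)$. It is therefore gone by $(1+3/\nu)t_0$, which lies inside the window. The queue just described tends to $0$ as $t\downarrow0$ and solves the reflection problem, so it is the one given by \eqref{eq:refl}.

The mass that arrives during $[t_0,(1+u)t_0]$ is $(R'u+1)t_0$, and it has been served exactly at time $(1+u')t_0$. During the busy period, FIFO turns a probe inflow rate $g$ into the outflow rate $(R'+\nu)g/(R'+g)$. This lies between $g$ and $\nu$, and equals $1/u'$ when $g=1/u$. Outside the busy period the rates are unchanged. Hence the probe leaves with width $u'$. Its outflow rate is at least $g_-$, so that of the carrier is at most $R'+\nu-g_-$. This completes the induction and proves the claims about $T_e$.

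At any time $t$, at most one lane server has a queue, and its mass is at most $t$. So the cumulative input to the smoothing server is at least $(R'-1)t$, and that server discharges at the constant rate $R'-1$.
\end{proof}

\begin{theorem}\label{thm:bad}
For every $\varepsilon>0$ there is a network with load $\rho\le\varepsilon$ that has the following properties.
\begin{itemize}
\item[(i)] The servers are the arcs of an acyclic directed graph, and all open at time $0$. Each population may use every path from its origin to its destination.
\item[(ii)] There is a flow that is an equilibrium for every choice of cost weights and whose queues grow linearly. At every time, at most a fraction $\varepsilon$ of the users who have become ready have reached their destinations.
\end{itemize}
The travel times may be taken all zero or all positive.
\end{theorem}

\begin{proof}
We first construct a network with prescribed route sets, and then turn it into a graph.

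\emph{The network.} There are $2nL$ \emph{sections}, numbered $s=0,\dots,2nL-1$. Each has its own generator and $J$ rounds. The probe of phase $32h+s$ in this generator has its route extended through the $J$ lane-$h$ servers of the section. The sections are grouped into $L$ \emph{blocks} of $2n$ consecutive sections. A block thus has $R$ rounds, and we give them the levels $2R,2R-1,\dots,R+1$. Each block has its own carrier population, of demand $2R$. Its route passes through the rounds of the block and then through a private server of rate $2R/K^2$.

\emph{Highway $h$} is the route that consists of the lane-$h$ servers of all rounds of all sections, in order. We add the $n$ highways to the route set of every population. In our flow, all users enter as soon as they are ready and nobody chooses a highway. The generator populations split as in Lemma~\ref{lem:gen}. By induction, Lemma~\ref{lem:round} applies to every round.

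\emph{The load.} The total demand is at most $2RL+2nLJ=3RL$. The highways share no servers, and all their servers have rate at least $R$. Spreading the demand evenly over them gives
\[
\rho\le3L/n=O(\log n/n).
\]

\emph{The routes in use.} A carrier enters at rate $2R$ and leaves at rate $2R/K^2$, so it has $T_P(t)=K^2t$. An extended probe leaves its generator between the times $K^2t$ and $4K^2t$. The lane multiplies this time by a factor between $1$ and $1+1/n$, since its servers preserve the same windows. The probe enters at rate $4K^2$ and leaves at rate at most $g_+\le4K^2$, so $T_P'\ge1$. Together with Lemma~\ref{lem:gen}(i), this shows that all non-highway routes of a population have the same function $T_P$, and
\begin{equation}\label{eq:used}
K^2t\le T_P(t)\le8K^2t,\qquad T_P'\ge1.
\end{equation}

\emph{The highways.} Let $u_j$ be the width of the probes after $j$ rounds of a section, so $u_0=\lambda-1$. By Lemma~\ref{lem:round}, a round of level $R'\le2R$ multiplies $1/\nu-u_j$ by $R'/(R'+\nu)$. Since $J\nu=2R$,
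\[
\frac1\nu-u_J\le\frac1\nu\Big(1+\frac{\nu}{2R}\Big)^{-J}\le\frac1{2\nu}.
\]
Thus $u_J\ge1/(2\nu)\ge\lambda^2-1$. Let $t_0$ be the start of a window of lane $h$ in section $s$. A user who enters this lane at time $\lambda t_0=(1+u_0)t_0$ or later leaves it at time $\lambda^2t_0$ or later. But $\lambda t_0$ is the start of a window of lane $h$ in section $s+1$, so the argument repeats there.

Given $t>0$, choose a window start $t_0$ of lane $h$ in section $0$ with $\lambda t_0\le t<4\lambda t_0$. A user who enters highway $h$ at time $t$ finishes no earlier than
\[
\lambda^{2nL+1}t_0>2^{L/8}\,t/4=8K^2t.
\]
By \eqref{eq:used}, every highway is slower than the routes in use. Also $c_P=T_P-\gamma_kt$ is increasing on the routes in use, so nobody gains by entering later. The flow is therefore an equilibrium for all cost weights. Since $T_P(t)\ge K^2t$, at most a fraction $K^{-2}$ of the ready users have finished at any time, and the rest are in the queues. Take $n$ so large that $3L/n\le\varepsilon$ and $K^{-2}\le\varepsilon$.

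\emph{From route sets to a graph.} Make each server an arc with its own two endpoints, and give each population its own origin and destination. For each $P\in\cP$ add \emph{connector} arcs $(P,0),\dots,(P,|P|)$ that join the origin, the servers of $P$, and the destination into a path. Give the connectors service rates so large that they never have a queue and do not raise the load. This graph is acyclic, because every route is increasing when we list the generators first and then the blocks in order. However, it contains unwanted paths.

We remove them by passing to a covering graph, using the voltage construction \citep{GT}. Let $\Gamma$ be the vector space over $\mathbb F_2$ with a basis vector $\xi_{P,j}$ for each connector with $j<|P|$. Label that connector by $\xi_{P,j}$. Label the last connector of $P$ by $\sum_{j<|P|}\xi_{P,j}$, and label the server arcs by $0$. The new graph has a node $(v,z)$ for each old node $v$ and each $z\in\Gamma$. An old arc from $v$ to $v'$ with label $\xi$ gives an arc of the same rate from $(v,z)$ to $(v',z+\xi)$, for each $z$. The new graph is acyclic. Each population $k$ is replaced by populations $(k,z)$ of demand $r_k$, which travel from copy $z$ of the origin to copy $z$ of the destination.

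Any path of population $(k,z)$ projects to an old path of total label $0$. The old path repeats no arc, and it contains exactly one last connector, say that of $P$. Its other connectors must then be exactly $(P,0),\dots,(P,|P|-1)$. So the paths of $(k,z)$ are precisely the lifts of the routes in $\cP_k$. Each copy of a server lies on exactly one lift of each route through that server. Copying the flow and the static routing to all lifts therefore preserves every waiting time and every utilization. This proves the theorem with zero travel times.

Finally, choose a function $\pi$ on the nodes that vanishes at the origins and strictly increases along the arcs. Give an arc from $v$ to $v'$ the travel time $\pi(v')-\pi(v)$, and delay the flow at each node $v$ by $\pi(v)$. This adds the same constant to $T_P$ for all paths of a population, so all conclusions remain true.
\end{proof}

\noindent\textbf{Remarks.} 1. Taking $\gamma_k=0$ shows that the theorem of \citet{CCO} does not extend to all multi-commodity dynamic equilibria, however small the load. Theorem~\ref{thm:exist} shows that, for $\rho<1$, bounded queues and convergence to the dual optimal set always hold for at least one of them.

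\noindent 2. With zero travel times and $\varepsilon<1$, the same network has an equilibrium in which everyone uses the highways and no queue ever forms. One may follow it until any time $t_1$ and then switch to the flow above, translated by $t_1$. The result is again an equilibrium. So the breakdown can begin at any moment, with no change in demand or capacity. The entry rates are bounded and piecewise constant, with breakpoints that accumulate only at that moment.

\noindent 3. The longest route in the example has $m=O(n^6)$ servers. Hence the largest load that guarantees stability of all equilibria, over networks whose routes have at most $m$ servers, lies between $1/m$ and $O(m^{-1/6}\log m)$.

\section{Conclusions}\label{sec:concl}

We have described the long-run behavior of general FIFO fluid networks whose users choose their entry times and routes. First, below capacity, an equilibrium either approaches the optimal sets of a linear program or diverges linearly. Second, an equilibrium of the former kind always exists, and all equilibria are of that kind when routes are short relative to the spare capacity. Third, divergent equilibria occur at arbitrarily low load, even in acyclic networks. With several commodities, stability therefore depends on which equilibrium is played. Our proof also identifies a good selection rule: freeze the waiting times at a horizon, and let the horizon recede.

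Several questions remain. At $\rho=1$ we obtain queues of order $o(\sqrt t)$, and we do not know whether a stable equilibrium always exists. When the dual optimum is not unique, we prove convergence to the set $W^*$ but not to a point of it. The exponent in the last remark is not determined. Finally, all of our results concern the fluid model, and it would be useful to know which kind of equilibrium arises as a limit of games with finitely many users and random service times.

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:load}}

(i) Suppose that all $F_{P,j}$ have been determined on $[0,t]$, as they are for $t=0$. Then \eqref{eq:refl} determines every $T_e$ on $[0,t]$. Equation \eqref{eq:fifo} forces $F_{P,j+1}=0$ on $[0,T_{e_j}(0)]$, and determines it up to $T_{e_j}(t)\ge t+\min_e\tau_e$. By \eqref{eq:deriv}, the increments of $F_{P,j}$ are at most $\mu_{e_j}$ times those of $T_{e_j}$. So this prescription is consistent and gives a nondecreasing Lipschitz function. Induction proves existence and uniqueness.

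(ii) All the functions $F^n_{P,j}$ are $M$-Lipschitz, so a subsequence converges u.o.c.\ by the Arzel\`a--Ascoli theorem. By \eqref{eq:refl}, the waiting times converge u.o.c.\ as well, and \eqref{eq:fifo} passes to the limit. \qed

\subsection*{Proof of Lemma~\ref{lem:fixed}}

We use the Kakutani--Fan--Glicksberg theorem \citep{Gl}: a correspondence from a nonempty compact convex subset of a Hausdorff locally convex space to itself has a fixed point, if it has a closed graph and nonempty convex values.

Let $\mathcal X$ be the set of entry rates $x\in L^2([0,H])^{\cP}$ with $0\le x_P\le M$, $b_k\ge0$ on $[0,H]$, and $b_k(H)=0$. It is nonempty, convex, weakly compact and weakly metrizable. Extend each $x$ by zero after $H$. By Lemma~\ref{lem:load}(i), it determines costs $c_P^H[x]$. If $x^n\to x$ weakly, then $X^n\to X$ uniformly. By Lemma~\ref{lem:load}(ii) and uniqueness, $c_P^H[x^n]\to c_P^H[x]$ uniformly on $[0,H]$. So the correspondence
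\[
x\mapsto\arg\min_{\tilde x\in\mathcal X}\sum_P\int_0^Hc_P^H[x](t)\,\tilde x_P(t)\,dt
\]
has a closed graph and nonempty convex values. Let $x$ be a fixed point, and write $c_P$ for $c_P^H[x]$.

We verify \eqref{eq:eq}. Both sides are continuous and $dX_P$ has no atoms, so it suffices to consider $t\in\supp dX_P$ with $t<H$, where $P\in\cP_k$. Let $u$ be the last zero of $b_k$ in $[0,t]$. Then $u\le A_k(t)/r_k\le t$. Frozen costs increase after $H$. So, by continuity, it suffices to show that the open set
\[
O=\{s\in(u,H):\ c_Q(s)<c_P(t)\}
\]
is empty for every $Q\in\cP_k$.

We first claim that $x_Q=M$ almost everywhere on $O$. If not, there is a compact interval $I\subset O\setminus\{t\}$ with $\int_I(M-x_Q)\,ds>0$. Choose a small interval $I'$ around $t$, disjoint from $I$, on which $c_P>\max_Ic_Q$. Remove a small multiple of $x_P\mathbf 1_{I'}$ from route $P$, and add a multiple of $(M-x_Q)\mathbf 1_I$ of the same mass to route $Q$. If $I$ lies after $t$, no backlog decreases. If $I$ lies before $t$, then $b_k>0$ on $(u,t]$. In that case, for small $I'$, $b_k$ is bounded away from zero on the convex hull of $I\cup I'$. In both cases a small transfer stays in $\mathcal X$ and lowers the objective. This contradicts the choice of $x$ and proves the claim.

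By Proposition~\ref{prop:ent}(i), $c_Q'\ge M/\mu_{\max}-\gamma_k>0$ almost everywhere on $O$. So the Lipschitz function $c_Q$ increases on each component of $O$, and is still below $c_P(t)$ at the component's left endpoint. That endpoint must therefore be $u$. But then $A_k'\ge M>r_k$ just after $u$, which makes $b_k$ negative. Hence $O$ is empty. \qed

\subsection*{Proof of Lemma~\ref{lem:closed}}

The flows are regular by Lemma~\ref{lem:pop}, so Lemma~\ref{lem:load}(ii) gives a convergent subsequence. The limit has $b_k\ge0$. Since $H_n\to\infty$, the frozen costs $c_P^n$ converge u.o.c.\ to the costs $c_P$ of the limit.

Let $P,Q\in\cP_k$, $t\in\supp dX_P$ and $s>A_k(t)/r_k$. There are points $t_n\in\supp dX_P^n$ with $t_n\to t$. For large $n$ we have $s>A_k^n(t_n)/r_k$, and so $c_P^n(t_n)\le c_Q^n(s)$. Hence $c_P(t)\le c_Q(s)$. By continuity this also holds for $s=A_k(t)/r_k$. As $t\ge A_k(t)/r_k$, we obtain \eqref{eq:eq}.

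Finally, fix $\theta>0$ and $Q\in\cP_k$. For $H_n>\theta$, let $t_n$ be the first time at which $A_k^n$ reaches $r_k\theta$. This time lies in $\supp dA_k^n$, so the equilibrium condition gives $(1-\gamma_k)t_n\le c_Q^n(\theta)$. In the limit, $A_k\big(c_Q(\theta)/(1-\gamma_k)\big)\ge r_k\theta$. Thus $A_k(t)\to\infty$. \qed

\end{document}
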